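# Multicomponent integrable lattice equations of octahedron type and Möbius invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice equations relating the six vertices of an octahedron are considered for fields with any number of components. Every nondegenerate equation with four-dimensional consistency is shown to be, up to point transformations, the discrete Schwarzian KP equation over an associative algebra. Neither the algebra nor the Möbius symmetry is assumed. Invariant equations on irreducible compact Hermitian symmetric spaces are classified with no nondegeneracy assumption. They exist only on the Grassmannians $\mathrm{Gr}(N,2N)$.

## Introduction

The subject of this paper is the lattice equation
$$
(T_1\Delta_3\Phi)(T_3\Delta_1\Phi)^{-1}(T_3\Delta_2\Phi)(T_2\Delta_3\Phi)^{-1}(T_2\Delta_1\Phi)(T_1\Delta_2\Phi)^{-1}=1, \tag{1}
$$
where $\Phi$ is an $N\times N$ matrix function, $T_i$ are shifts and $\Delta_i=T_i-1$. It goes back to Nijhoff and Capel [1]. Bogdanov and Konopelchenko [2] derived it from the multicomponent KP hierarchy and pointed out its Möbius invariance. Its geometry was later described over the complex numbers [3], the quaternions [4] and division rings [5, 6].

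In these works the equation and the algebra are given in advance. The converse problem, to find all integrable equations on the same six points, was solved for scalar fields by Adler, Bobenko and Suris [7]. We know of no such classification for fields with several components. We obtain the following results.

First, integrability alone produces the equation. If the fields have $d$ components and the second derivatives of the equation are in general position, then consistency forces the fields to lie in an associative algebra and to satisfy (1). Möbius invariance is thus a consequence of integrability. That integrability can encode algebraic identities is familiar from Svinolupov's work on evolution equations [8].

Second, the matrix equation of [2] is the only irreducible complex equation in this class. In particular, the number of components of an irreducible equation is a square.

Third, if the symmetry is prescribed, no general position assumption is needed. Among irreducible compact Hermitian symmetric spaces, only $\mathrm{Gr}(N,2N)$ carries an invariant integrable equation, and this equation is (1). Hence a conformally invariant equation in $\mathbb R^n$, $n\ge3$, exists only for $n=4$. By contrast, the two-dimensional cross-ratio equation exists in every $\mathbb R^n$ [9] and on every self-dual symmetric $R$-space [10].

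## Octahedron equations and their classification

Here we give the definitions and state the results. The proofs occupy the remaining sections. We work over $\mathbb F=\mathbb R$ or $\mathbb C$. Manifolds and maps are analytic germs, and the base point is moved to general position when necessary.

Label the vertices of an octahedron by pairs $ij\subset\{1,2,3,4\}$, and let $\bar p$ be the vertex opposite to $p$. The four faces $\{ij,ik,il\}$ are called *stars*. With $x_{i4}=T_i\Phi$ and $x_{ij}=T_iT_j\Phi$ for $i,j\le3$, equation (1) reads
$$
M:=(x_{13}-x_{14})(x_{13}-x_{34})^{-1}(x_{23}-x_{34})(x_{23}-x_{24})^{-1}(x_{12}-x_{24})(x_{12}-x_{14})^{-1}=1. \tag{2}
$$
It makes sense in any finite-dimensional associative algebra $\mathcal A$ with unit. The differences along the twelve edges are assumed invertible.

An *octahedron equation with $d$ components* is a submanifold $\Sigma$ of a product of six $d$-dimensional manifolds, on which any five of the six variables $x_p$ are local coordinates. A *point transformation* changes coordinates in each variable separately.

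Now take ten variables $x_{ij}$, $1\le i<j\le5$, and five octahedron equations, of which the $m$-th relates the variables without the index $m$. Three equations express $x_{12},x_{13},x_{23}$ through the other seven variables. The quintuple is consistent if the remaining two equations then hold identically. Equivalently, the common solutions form a manifold of dimension $7d$, so the numbering plays no role.

We say that $\Sigma$ *extends* if it is the fifth member of a consistent quintuple. The other four members are arbitrary. We call $\Sigma$ *consistent* if both $\Sigma$ and its image $\bar\Sigma$ under $x_p\leftrightarrow x_{\bar p}$ extend. This is the local consistency condition of [7] for $d$-component fields. Its two halves correspond to the two 4-cells of the root lattice $Q(A_4)$ that contain a given octahedron.

Let $D_{pq}$ be the $d$-dimensional distribution on $\Sigma$ along which only $x_p$ and $x_q$ change. It is the graph of the invertible matrix $J_{pq}=\partial x_p/\partial x_q$. If $p,q,r,s$ are distinct, then $x_p$ and $x_q$ are constant along $D_{rs}$. So the derivative of $J_{pq}$ along $D_{rs}$ is a well-defined bilinear map
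$$
\partial_{rs}J_{pq}:\ D_{rs}\times T_{x_q}\to T_{x_p}.
$$
A bilinear map $B$ of $d$-dimensional spaces is *regular* if $B(\eta,\cdot)$ and $B(\cdot,\zeta)$ are invertible for some $\eta$ and $\zeta$. We call $\Sigma$ *nondegenerate* if $\partial_{rs}J_{pq}$ is regular for every face $pqr$ and every fourth vertex $s$.

This is a Zariski open condition on the 2-jet of $\Sigma$, and it is not empty. Almost every octahedron equation therefore satisfies it.

**Theorem 1.** *Near a generic point, every consistent nondegenerate octahedron equation with $d$ components is brought by a point transformation to the form (2), over a $d$-dimensional associative $\mathbb F$-algebra $\mathcal A$ with unit. The algebra is unique up to isomorphism. Conversely, equation (2) over any such algebra is consistent, and it is nondegenerate at generic points.*

Reduction modulo a nonzero proper ideal of $\mathcal A$ gives a closed subsystem with fewer components. Wedderburn's theorem therefore yields the following.

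**Corollary.** *If such an equation over $\mathbb C$ has no closed subsystem with fewer components, then $d=N^2$ and the equation is the matrix equation (1).*

The second theorem needs neither nondegeneracy nor the extension of $\bar\Sigma$.

**Theorem 2.** *Let $X$ be an irreducible compact Hermitian symmetric space and $\mathfrak g$ its Lie algebra of holomorphic vector fields. Let $\Sigma\subset X^6$ be a holomorphic octahedron equation that is invariant under the diagonal action of $\mathfrak g$ and extends. Then $X=\mathrm{Gr}(N,2N)$. In the standard matrix chart, $\Sigma$ is equation (2) or the same equation with the order of the factors reversed.*

## Symmetries and consistency of equation (2)

This section proves the converse part of Theorem 1. The symmetries and the consistency of (2) are known [2, 4, 5]. We derive them in the form needed later.

Take four points $\psi_i=(k_i,f_i)$ of the plane $\mathcal A^2$, with invertible differences $f_i-f_j$, and put
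$$
x_{ij}=(f_i-f_j)^{-1}(k_i-k_j). \tag{3}
$$
For $\psi_4=0$ these relations say that $k_i=f_ix_{i4}$ and
$$
f_i(x_{ij}-x_{i4})=f_j(x_{ij}-x_{j4}),\qquad i,j\le3 .
$$
The last system has a solution with invertible $f_i$ exactly when $M=1$. So (2) describes the six slopes of a complete quadrangle, as found in [6] for division rings. For matrices, $x_{ij}$ represents the row space of $\psi_i-\psi_j$, a point of $\mathrm{Gr}(N,2N)$.

It follows that (2) is invariant under permutations of the indices and under the Möbius group $GL_2(\mathcal A)$. It can be solved for $x_{12}$, and hence for every variable.

Five points $\psi_i$ give a consistent quintuple, since the seven slopes $x_{45},x_{i4},x_{i5}$ can be prescribed generically. Indeed, put $\psi_4=0$ and $\psi_5=(x_{45},1)$, and solve $f_i(x_{i4}-x_{i5})=x_{45}-x_{i5}$.

The substitution $x_p\leftrightarrow x_{\bar p}$ turns (2), after inversion and a cyclic permutation of the factors, into (2) over the opposite algebra. Hence (2) is consistent.

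A *slice* of an equation is obtained by fixing one variable $a$. We denote the opposite variable by $o$, and arrange the other four in an array $\begin{pmatrix}x&y\\ z&t\end{pmatrix}$ with opposite vertices on the diagonals. With $\hat x=(x-a)^{-1}$ one has the identity
$$
Y(x;a,b):=(x-b)(x-a)^{-1}=(a-b)(\hat x-\hat b). \tag{4}
$$
For $a=x_{14}$ it gives
$$
M=(\hat x_{13}-\hat x_{34})^{-1}(\hat x_{23}-\hat x_{34})(\hat x_{23}-\hat x_{24})^{-1}(\hat x_{12}-\hat x_{24}). \tag{5}
$$
So in the coordinates $(x,y,z,t,o)=(\hat x_{12},\hat x_{13},\hat x_{24},\hat x_{34},\hat x_{23})$ the slice is
$$
(z-o)^{-1}(x-o)=(t-o)^{-1}(y-o). \tag{6}
$$
By symmetry, every slice of (2) has this form. The form is preserved when the rows or the columns of the array are exchanged.

It remains to check nondegeneracy. For $\mathcal A=\mathbb F$, in the original coordinates,
$$
J_{xz}=\frac{(x-a)(x-y)(t-a)}{(y-a)(z-a)(z-t)} .
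$$
The derivatives in $y$, $t$ and $a$ are generically nonzero. These are $\partial_{oy}J_{xz}$, $\partial_{ot}J_{xz}$ and $\partial_{oa}J_{xz}$, and the symmetries reduce all other cases to them.

For general $\mathcal A$, evaluate $B=\partial_{rs}J_{pq}$ at a generic point with scalar coordinates. Then $B(\eta,1)$ and $B(1,\eta)$ are computed inside the commutative algebra $\mathbb F[\eta]$. Both equal $\kappa\eta$, where $\kappa\ne0$ is the scalar value. So $B$ is regular at this point, and hence generically.

## Derivation of the algebra from consistency

Our starting point is an infinitesimal, multicomponent version of the tripodal form of [7].

**Lemma 1.** *Let $\Sigma$ extend and let $pqr$ be a star. On each slice $x_r=\mathrm{const}$, the distribution $D_{pq}$ is spanned by vector fields*
$$
U_w(x_p,x_{\bar q})\,\partial_{x_p}+U'_w(x_q,x_{\bar p})\,\partial_{x_q},\qquad w\in\mathbb F^d,
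$$
*where $w\mapsto U_w$ and $w\mapsto U'_w$ are linear isomorphisms, analytic in $x_r$. If $\Sigma$ is consistent, this holds for all eight faces.*

*Proof.* Let $(p,q,r)=(12,13,14)$. Use $x_{45},x_{i4},x_{i5}$, $i\le3$, as coordinates on the solutions of the quintuple. Varying $x_{15}$ alone changes only $x_{12}$ and $x_{13}$ among the variables of $\Sigma$. So we may take $U=\partial x_{12}/\partial x_{15}$ and $U'=\partial x_{13}/\partial x_{15}$.

Now freeze $x_{15}$ and $x_{45}$. Then $x_{25}$ is a function of $x_{12},x_{24},x_{14}$, and $x_{35}$ is a function of $x_{13},x_{34},x_{14}$. Every point of $\Sigma$ is still reached, and $U,U'$ have the stated arguments. The other four faces are stars of $\bar\Sigma$. ∎

**Proposition.** *Let $\Sigma$ be consistent and nondegenerate. Take any slice and any arrangement of its array. There are an algebra $\mathcal A$ and $\mathcal A$-valued coordinates $x,y,z,t$ with the following property. Wherever $x-y-z+t$ is invertible, the slice has the form (6) for a suitable coordinate $o$.*

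*Proof.* On the slice, $o=F(x,y,z,t)$. By Lemma 1, the two columns of the array and its first row carry vector fields
$$
\begin{aligned}
C_w&=U_w(x,y)\,\partial_x+U'_w(z,t)\,\partial_z,\\
\tilde C_v&=V_v(x,y)\,\partial_y+V'_v(z,t)\,\partial_t,\\
R_u&=P_u(x,z)\,\partial_x+P'_u(y,t)\,\partial_y ,
\end{aligned}
$$
and the second row carries similar fields $\tilde R$. All of them annihilate $F$.

Since $J_{xz}U'_w=U_w$, we have $\partial_{oy}J_{xz}(\eta,U'_w)=\partial_yU_w\,\eta$. So the bilinear map $(w,\eta)\mapsto\partial_yU_w\,\eta$ is regular. The same holds for the derivative of each of the eight coefficients in its other argument. In particular, the values of each such map span its target.

*Step 1. The fields are affine in suitable coordinates.* The bracket $[C_w,R_u]$ has only an $x$-component. It annihilates $F$, and $\partial_xF$ is invertible, so the bracket vanishes. In terms of vector fields on the $x$-space,
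$$
[U_w(\cdot,y),P_u(\cdot,z)]=\partial_yU_w\cdot P'_u(y,t)-\partial_zP_u\cdot U'_w(z,t). \tag{7}
$$
Differentiation in $t$, in a direction $\tau$, gives
$$
\partial_yU_w\cdot(\partial_tP'_u\,\tau)=\partial_zP_u\cdot(\partial_tU'_w\,\tau). \tag{8}
$$
Let $\mathcal T$ be the linear span of all fields $\partial_yU_w(\cdot,y)\eta$ on the $x$-space. By (8) and the spanning property, $\mathcal T$ is also the span of all fields $\partial_zP_u(\cdot,z)\zeta$.

Differentiating (7) in both $y$ and $z$ gives $[\partial_yU_w\,\eta,\partial_zP_u\,\zeta]=0$. Thus $\mathcal T$ is a transitive abelian Lie algebra. Choose coordinates in which it consists of the constant fields.

Differentiating (7) in $z$ alone gives $[U_w,\mathcal T]\subset\mathcal T$. Hence $U_w$ is a linear function of $x$ plus a function of $y$. The same argument applies to $P_u$, and at each of the other three corners of the array.

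In these coordinates $\partial_tP'_u$ does not depend on $y$. Then (8) and the spanning property show that $\partial_yU_w$ does not depend on $y$. By symmetry, all eight coefficients are affine functions.

*Step 2. The column fields close under brackets.* Apply Lemma 1 to the edge $xy$ for both faces containing it, $xya$ and $xyo$. Regarding the coefficients as matrices acting on $u$, we get
$$
J_{xy}=P(x,z;a)\,P'(y,t;a)^{-1}=\hat P(x,z;o)\,\hat P'(y,t;o)^{-1}.
$$
Put $\Theta=P^{-1}\hat P=P'^{-1}\hat P'$. On a $3d$-dimensional submanifold where $a$ and $o$ are fixed, $\Theta$ is a function of $(x,z)$ and also a function of $(y,t)$. So it is constant along $D_{xz}+D_{yt}$.

Let $\xi_1\in D_{zo}$ and $\xi_2\in D_{za}$ have the same $z$-component $\zeta\ne0$. Then
$$
\xi_1(J_{xy})=(\partial_zP\,\zeta)P'^{-1},\qquad \xi_2(J_{xy})=(\partial_z\hat P\,\zeta)\hat P'^{-1},
$$
and therefore
$$
\partial_z\Theta\,\zeta=P^{-1}\,(\xi_2-\xi_1)(J_{xy})\,\hat P'.
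$$
Here $\xi_2-\xi_1$ is a nonzero vector of $D_{ao}$. By nondegeneracy the right side is nonzero. So $d\Theta$ has rank at least $d$, and its kernel is exactly $D_{xz}+D_{yt}$. This distribution is therefore involutive:
$$
[C_w,\tilde C_v]=C_\sigma+\tilde C_{\tilde\sigma}.
$$
The $x,y$-components show that $\sigma,\tilde\sigma$ depend only on $(x,y)$. The $z,t$-components show that they depend only on $(z,t)$. Hence they are constant bilinear functions of $w,v$. With $\lambda_w=\partial_yU_w$ and $\tilde\lambda_v=\partial_xV_v$ we obtain
$$
\lambda_wV_v=-U_{\sigma(w,v)},\qquad \tilde\lambda_vU_w=V_{\tilde\sigma(w,v)}. \tag{9}
$$
The primed coefficients satisfy the same relations with the same $\sigma,\tilde\sigma$.

*Step 3. The algebra.* Choose $e$ such that $\lambda_e$ and $\lambda'_e$ are invertible. Use them to identify the $y$-space with the $x$-space and the $t$-space with the $z$-space. By (9) with $w=e$, a linear change of the parameter $v$ gives $V_v=-U_v$ and $V'_v=-U'_v$.

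Write $wv=\sigma(w,v)$. The first relation in (9) becomes $\lambda_wU_v=U_{wv}$, and its $y$-coefficient is
$$
\lambda_w\lambda_v=\lambda_{wv},\qquad\lambda_e=1.
$$
By regularity, $w\mapsto\lambda_w$ is injective. So the product $wv$ makes $\mathbb F^d$ an associative algebra $\mathcal A$ with unit $e$.

By regularity again, $w\mapsto\lambda_w\eta$ is bijective for some $\eta$. This identifies the $x$-space with $\mathcal A$, and $\lambda_w$ with left multiplication by $w$. We do the same for the $z$-space. Then $U_w=wU_e$, where $U_e=\alpha(x)+y+k$ with $\alpha$ linear and $k$ constant.

The $y$-coefficient of the second relation in (9), at $v=w=e$, gives $\alpha(y)=cy$ with $c=\tilde\sigma(e,e)$. The element $c$ is invertible because $\tilde\lambda$ is regular. In the same way $U'_w=w(cz+t+k')$, with the same $c$.

Replace $y$ by $-c^{-1}(y+k)$ and $t$ by $-c^{-1}(t+k')$. After linear changes of the parameters,
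$$
C_w=w(y-x)\partial_x+w(t-z)\partial_z,\qquad \tilde C_v=v(x-y)\partial_y+v(z-t)\partial_t. \tag{10}
$$

*Step 4. The equation of the slice.* Steps 2 and 3 apply equally to the rows. In the present coordinates they give
$$
P_u=\Lambda_u(\iota z-x),\qquad P'_u=\Lambda'_u(\iota't-y).
$$
Here $\iota,\iota'$ are invertible affine maps, and the linear operators $\Lambda_u,\Lambda'_u$ depend injectively on $u$. For one value of $u$ both operators are the identity.

Let $\iota_0$ be the linear part of $\iota$. The equality $[C_w,R_u]=0$ reads
$$
\Lambda_u\big(\iota_0(w(t-z))-w(y-x)\big)=w\big(\Lambda'_u(\iota't-y)-\Lambda_u(\iota z-x)\big).
$$
The coefficients of $x$ and $y$ show that $\Lambda_u=\Lambda'_u$ commutes with left multiplications, so it is a right multiplication. Taking $\Lambda_u=1$ shows that $\iota'=\iota$ and that $\iota_0$ is a right multiplication. We may therefore replace $z,t$ by $\iota z,\iota t$ without changing (10). Then
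$$
R_u=(z-x)u\,\partial_x+(t-y)u\,\partial_y. \tag{11}
$$
The four differences in (10) and (11) are invertible, by Lemma 1.

Put $g=(z-t)^{-1}(x-y)$. The affine map $\varphi(\xi)=(\xi-z)g+x$ takes $z$ to $x$ and $t$ to $y$. If $x-y-z+t$ is invertible, then so is $1-g$, and $\varphi$ has a unique fixed point $o'$:
$$
x-o'=(z-o')g,\qquad y-o'=(t-o')g .
$$
The fields (10) do not change $\varphi$. The field (11) changes $g$ at the rate $(1-g)u$ and does not change $o'$. Together these fields span the $3d$-dimensional kernel of $dF$. Moreover $o'$ is a submersion, since it follows a common translation of $x,y,z,t$.

Hence $o'$ is a local coordinate on the $o$-space. The element $z-o'=(z-x)(1-g)^{-1}$ is invertible, and so is $t-o'$. Eliminating $g$ gives (6). ∎

## Reconstruction of equation (2) from its slices

The coordinates of the Proposition depend on the slice. They are matched by the following observation.

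**Lemma 2.** *Let two relations have the form (6), in coordinates $(x,y,z,t,o)$ over $\mathcal A$ and $(x^*,y^*,z^*,t^*,o^*)$ over $\mathcal A^*$. Suppose that a section $t=t_0$ of the first and a section $t^*=t_0^*$ of the second are the same relation among the other four variables. Then $\mathcal A\cong\mathcal A^*$. Moreover, when $t$ and $t^*$ are expressed through the other four variables, $t^*$ is an invertible affine function of $t$.*

*Proof.* The common section determines the maps
$$
J_{xz}\zeta=\zeta(z-t_0)^{-1}(x-y),\qquad J_{xy}\eta=(x-z)(y-t_0)^{-1}\eta .
$$
For fixed $z$ and $\zeta$, the first expression is a vector field on the $x$-space depending on $y$. The differences of these fields for different $y$ span the constant fields. So $x^*=\Lambda x$ for an invertible affine map $\Lambda$.

For fixed $y$ these fields are affine, and their only common zero is $x=y$. Hence $y^*=\Lambda y$. The second expression gives $z^*=\Lambda z$ in the same way.

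The map $\varphi$ of Step 4 has linear part $J_{xz}$ and takes $z$ to $x$. So $\varphi^*=\Lambda\varphi\Lambda^{-1}$, and the fixed points satisfy $o^*=\Lambda o$. The operators $J_{xz}$ fill an open set of right multiplications. Thus the linear part of $\Lambda$ conjugates the right multiplications of $\mathcal A$ to those of $\mathcal A^*$, and the algebras are isomorphic.

Finally, (6) says that some affine map, whose linear part is a right multiplication, fixes $o$ and takes $z,t$ to $x,y$. This statement is preserved by $\Lambda$, so $t^*=\Lambda t$. ∎

*Proof of Theorem 1.* Fix $x_{14}$ at its base value and apply the Proposition. Translate the five coordinates by a common scalar so that they become invertible, and replace them by their inverses. By (5), this slice of $\Sigma$ becomes the slice $x_{14}=0$ of equation (2) over $\mathcal A$.

Now $\Sigma$ and (2) express $x_{14}$ through the same five variables, by submersions $G$ and $G^*$. These two maps have one level set in common.

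Fix $x_{12}$ at any value near its base value. The corresponding slices of $\Sigma$ and of (2) both have the form (6), with the same arrangement of the array and with $x_{14}$ in the position $t$. The invertibility conditions needed for this hold at generic points of their common section. By Lemma 2, $G$ and $G^*$ have the same level sets on an open part of $\{x_{12}=\mathrm{const}\}$. By analyticity this holds on all of it.

Thus $dG^*$ vanishes on $\ker dG\cap\ker dx_{12}$. Likewise it vanishes on $\ker dG\cap\ker dx_{13}$. These two subspaces span $\ker dG$, because $x_{12}$ and $x_{13}$ are independent on a level set of $G$.

So $G^*$ is an invertible function of $G$. Taking this function as the coordinate $x_{14}$ turns $\Sigma$ into (2). The uniqueness of $\mathcal A$ follows from Lemma 2. ∎

**Remark 1.** Nondegeneracy cannot be omitted from Theorem 1. The Hirota equation $xt-yz=ao$ is consistent, but it has $\partial_{ao}J_{xz}=0$. For $d=1$ the condition selects the Schwarzian equation among the five equations of [7]. We do not classify the degenerate multicomponent equations.

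## Equation (2) and Hermitian symmetric spaces

We now prove Theorem 2. Let $\mathfrak p_x\subset\mathfrak g$ be the stabilizer of $x\in X$ and $\mathfrak n_x$ its nilradical. Let $\chi_x$ be the trace of $\mathfrak p_x$ on $T_xX$. Every character of $\mathfrak p_x$ is a multiple of $\chi_x$.

We use the classification of these spaces and their description by Jordan algebras [11, 12]. The spaces not of tube type are $\mathrm{Gr}(k,n)$ with $n\ne2k$, the spinor varieties of $SO(2n)$ with odd $n\geq 5$, and the Cayley plane.

A space of tube type is the compactification of a simple complex Jordan algebra $V$ of dimension $d$, with unit $e$. In this case the following facts hold.

- The algebra $\mathfrak g$ consists of the constant fields $\mathfrak n_\infty$, the linear fields $\mathfrak s=\mathfrak p_\infty\cap\mathfrak p_0$, and the quadratic fields $P(x)u$, which form $\mathfrak n_0$. Here $P$ is the quadratic representation.
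- The algebra $\mathfrak s$ is generated by the fields $u\circ x$ and acts irreducibly on $V$. It is the sum of a semisimple ideal and the central line spanned by the Euler field $h$.
- A generic triple of points is equivalent to $(\infty,0,e)$. Its stabilizer is $\mathfrak d=\mathrm{Der}\,V$, which lies in the semisimple ideal.
- Either $d=1$, or $d=3$ and $\mathfrak s=\mathfrak{gl}_2$, or $d\ge4$. In the last case $\mathfrak d$ is semisimple and $V=\mathbb Ce\oplus V_0$, with $V_0$ an irreducible $\mathfrak d$-module.

*Step 1. Three Lie algebras.* Write
$$
(a,b,c)=(x_{14},x_{24},x_{34}),\qquad (a',b',c')=(x_{23},x_{13},x_{12}).
$$
By Lemma 1, for fixed $a$ the distribution $D_{b'c'}$ is spanned by fields
$$
K_w=U_w(c',b)\,\partial_{c'}+U'_w(b',c)\,\partial_{b'}.
$$
This distribution is involutive and $\mathfrak p_a$-invariant. So $[K_w,K_v]$ and $[\xi,K_w]$, for $\xi\in\mathfrak p_a$, are combinations of the fields $K$. The coefficients depend only on $(c',b)$ and only on $(b',c)$, so they are constant.

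Thus the $K_w$ form a Lie algebra $\mathfrak k_a$, on which $\mathfrak p_a$ acts by derivations $\rho_a$. Define $\mathfrak k_b,\rho_b$ and $\mathfrak k_c,\rho_c$ cyclically.

Let $\Omega\subset\Sigma$ be the $2d$-dimensional submanifold on which $a,b,c$ are fixed. The three algebras commute on $\Omega$, since each mixed bracket has only one component. (This is the familiar structure of a group three-web.) On the $c'$-space, $\mathfrak k_a$ and $\mathfrak k_b$ act simply transitively and commute. Hence each is the full centralizer of the other. Both are normalized by $\mathfrak p_a\cap\mathfrak p_b$.

Evaluation at $c'$ identifies $\mathfrak k_a$ with $T_{c'}X$ as a module over the stabilizer of $(a,b,c')$. Since $\operatorname{tr}\rho_a=\kappa\chi_a$ for a constant $\kappa$, we get
$$
\chi_{c'}=\kappa\chi_a\quad\text{on }\ \mathfrak p_a\cap\mathfrak p_b\cap\mathfrak p_{c'}. \tag{12}
$$

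*Step 2. The space is of tube type.* Suppose it is not. For a generic ordered triple of points, we exhibit an element of its stabilizer whose traces at the three points are $(m,m,m')$, with $m\ne0$ and $m'\ne m$.

- For $\mathrm{Gr}(k,n)$ we may assume $2k<n$. Choose a hyperplane containing the first two subspaces but not the third. Take the projection along it onto a line in the third subspace. The traces are $(k,k,k-n)$.
- For the spinor variety with odd $n$, the first two isotropic subspaces meet in a line $\mathbb Cu$. Choose $v$ in the third with $(u,v)=1$. Take the map $u\mapsto u$, $v\mapsto-v$ that vanishes on $\{u,v\}^\perp$. The traces are $(1-n,1-n,n-1)$.
- For the Cayley plane, take a Jordan frame $e_1,e_2,e_3$ of the Albert algebra, and let $L$ denote multiplication. For $v$ in the Peirce space $V_{ij}$, the operator $L_v+2[L_v,L_{e_j}]$ sends $e_j$ to $v$ and kills the other two idempotents. So the frame is a generic triple. The operator $L_{e_1+e_2-2e_3}$ has traces $(-12,-12,24)$.

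Taking $b$ as the third point, (12) gives $\kappa=1$. Taking $c'$ as the third point, it then gives $m'=m$. This is a contradiction.

*Step 3. The derivations are inner.* Take $(a,b,c')=(\infty,0,e)$, so that $\mathfrak k_a\cong V$ as a $\mathfrak d$-module. The generalized eigenspaces of $\rho_a(h)$ are $\mathfrak d$-submodules. The elements of $\rho_a(\mathfrak n_a)$ shift the eigenvalue by one, all in the same direction.

The operators with this property form a space of dimension less than $d$. For $d\ge4$ this holds because there are at most two eigenspaces, of dimensions $1$ and $d-1$. For $d\le3$ it follows by a direct count. Since $\mathfrak n_a$ is an irreducible $\mathfrak s$-module of dimension $d$, we conclude that $\rho_a(\mathfrak n_a)=0$. The same holds for $b$ and $c$.

The elements of $\mathfrak k_a\oplus\mathfrak k_b\oplus\mathfrak k_c$ that vanish at the base point of $\Omega$ form a subalgebra. It projects isomorphically onto each summand, and we use it to identify the three algebras. Let $\bar\rho$ denote $\rho$ modulo inner derivations.

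For $\xi\in\mathfrak p_a\cap\mathfrak p_b$, choose $K\in\mathfrak k_a$ such that $\xi-K$ vanishes at $c'$. The action of $\xi-K$ on both $\mathfrak k_a$ and $\mathfrak k_b$ is given by its linearization at $c'$. Since $K$ commutes with $\mathfrak k_b$, we get $\rho_a(\xi)-\operatorname{ad}K=\rho_b(\xi)$. So $\bar\rho_a=\bar\rho_b$ on $\mathfrak p_a\cap\mathfrak p_b$, and similarly for the other two pairs.

Now use a chart with $(a,b,c)=(\infty,0,e)$, and put
$$
\xi_{ab}=u\circ x,\qquad \xi_{ac}=u\circ x-u,\qquad \xi_{bc}=u\circ x-P(x)u .
$$
Each field vanishes at the two points indicated. Also
$$
\xi_{ab}-\xi_{ac}\in\mathfrak n_a,\qquad \xi_{ab}-\xi_{bc}\in\mathfrak n_b,\qquad \xi_{ac}+\xi_{bc}=-P(x-e)u\in\mathfrak n_c .
$$
Going around the triangle, we find
$$
\bar\rho_a(\xi_{ab})=\bar\rho_c(\xi_{ac})=-\bar\rho_b(\xi_{bc})=-\bar\rho_a(\xi_{ab}).
$$
Hence $\mathfrak s=\mathfrak p_a\cap\mathfrak p_b$ acts on $\mathfrak k_a$ and $\mathfrak k_b$ by inner derivations. Since $\mathfrak k_b$ is the centralizer of $\mathfrak k_a$, it follows that on the $c'$-space
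$$
\mathfrak s\subset\mathfrak k_a+\mathfrak k_b. \tag{13}
$$

*Step 4. The Jordan algebra is a full matrix algebra.* Return to the chart with $(a,b,c')=(\infty,0,e)$. The algebra $\mathfrak d$ acts faithfully on $\mathfrak k_a\cong V$ by inner derivations. So it embeds, as a $\mathfrak d$-module, in a quotient of $V$. For $d\ge4$ this forces $\mathfrak d\cong V_0$, and so $\dim\mathfrak d=d-1$. The simple Jordan algebras are as follows.

| $V$ | $d$ | $\dim\mathfrak d$ |
|---|---|---|
| spin factor | $n$ | $(n-1)(n-2)/2$ |
| symmetric $r\times r$ matrices | $r(r+1)/2$ | $r(r-1)/2$ |
| all $N\times N$ matrices | $N^2$ | $N^2-1$ |
| skew $2r\times2r$ matrices | $r(2r-1)$ | $r(2r+1)$ |
| Albert algebra | $27$ | $52$ |

Only the full matrix algebras remain. They include the spin factor with $n=4$.

For $d=3$, the algebra $\mathfrak{sl}_2\subset\mathfrak s$ acts nontrivially by inner derivations, so $\mathfrak k_a\cong\mathfrak k_b\cong\mathfrak{sl}_2$. The central element $h$ then acts trivially on both. So $h$ lies in $\mathfrak k_a\cap\mathfrak k_b$, which is the center of $\mathfrak k_a$ and is zero. This is impossible.

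Thus $V$ is the algebra of $N\times N$ matrices and $X=\mathrm{Gr}(N,2N)$. By Levi's theorem $\mathfrak k_a$ and $\mathfrak k_b$ contain $\mathfrak{sl}_N$, so both are isomorphic to $\mathfrak{gl}_N$. They intersect in their center. Hence their sum has dimension $2N^2-1=\dim\mathfrak s$, and (13) is an equality.

They are therefore ideals of $\mathfrak s=\mathfrak{sl}_N\oplus\mathfrak{sl}_N\oplus\mathbb C$. One consists of the fields $xw$ and the other of the fields $wx$.

*Step 5. The multi-ratio is a scalar.* Use the coordinates $\hat x=(x-a)^{-1}$. Reversing the matrix product if necessary, we may assume that the $c'$-components of $\mathfrak k_a$ are the fields $(\hat c'-\hat b)w$. We then call the pair $(a,c')$ right-handed.

By (4), these are the fields for which $Y^{-1}\delta Y$ is constant, where $Y=Y(c';a,b)$. Their centralizer consists of the fields for which $\delta Y\,Y^{-1}$ is constant. Since $Y(c';b,a)=Y^{-1}$, the pair $(b,c')$ is right-handed too.

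The translations $\mathfrak n_a$ act trivially on $\mathfrak k_a$. Left multiplications act trivially on its $c'$-components, and hence on its $b'$-components. So $(a,b')$ is right-handed, and the elements of $\mathfrak k_a$ are
$$
\delta\hat c'=(\hat c'-\hat b)w,\qquad \delta\hat b'=(\hat b'-\hat c)w'. \tag{14}
$$
The map $w\mapsto w'$ is an automorphism of $\mathfrak{gl}_N$. It commutes with the action of right multiplications, which is the adjoint action. Therefore $w'-w$ is a scalar. Continuing around the triangle, all six pairs are right-handed.

Put
$$
Y_1=Y(a';b,c),\qquad Y_2=Y(b';c,a),\qquad Y_3=Y(c';a,b),
$$
so that $M=Y_2Y_1Y_3$. By (4) and (14), the product $Y_3Y_2$ changes only by a scalar factor along $D_{b'c'}$. The same is true of $Y_1Y_3$ along $D_{c'a'}$ and of $Y_2Y_1$ along $D_{a'b'}$.

Any two of these distributions span the tangent space of $\Omega$. So both $M$ and $Y_3MY_3^{-1}$ are constant on $\Omega$ up to scalar factors. Their determinants are equal, so these factors agree. Since $Y_3$ runs over an open set of matrices, $M$ is a scalar function $\mu$ on $\Sigma$.

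*Step 6. The scalar equals one.* Normalize $a=\infty$ and $a'=0$, and put $S=b^{-1}c'$ and $T=c^{-1}b'$. The variables $b,c,b'$ are free. By (5),
$$
S-1=\mu(T-1). \tag{15}
$$

Let $N\ge2$. Repeat the argument with the indices $1$ and $4$ exchanged, which exchanges $b\leftrightarrow c'$ and $c\leftrightarrow b'$. Depending on the handedness, we obtain for a nonzero scalar $\mu'$ either
$$
S^{-1}-1=\mu'(T^{-1}-1)\qquad\text{or}\qquad bc'^{-1}-1=\mu'(cb'^{-1}-1).
$$
In the second case, conjugation by $b$ and (15) show that $kTk^{-1}$ commutes with $T$, where $k=b^{-1}c$. This is impossible, because $k$ and $T$ are independent generic matrices. In the first case, (15) gives $S=(\mu/\mu')T$. Since $T$ is not a scalar, (15) then forces $\mu=1$.

Let $N=1$. Translation invariance makes $w'/w$ in (14) constant on the slice. Apply (14) to the two stars containing $a$ and the two stars containing $a'$. Up to constant factors,
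$$
J_{c'b'}=\frac{c'-b}{b'-c},\quad J_{b'c}=\frac{bb'(b'-c')}{cc'(c-b)},\quad J_{cb}=\frac{c-b'}{b-c'},\quad J_{bc'}=\frac{bb'(b-c)}{cc'(c'-b')}.
$$
The product of these four derivatives equals $1$, so $(bb'/cc')^2$ is constant. Thus $S=\gamma T$ with $\gamma$ constant, and $J_{c'b'}=c'/b'$. Comparison with the first formula shows that $(T-1)/(\gamma T-1)$ is constant. Hence $\gamma=1$, and (15) gives $\mu=1$.

In both cases $M=1$ on $\Sigma$. The two manifolds have the same dimension, so $\Sigma$ is equation (2). This proves Theorem 2. ∎

**Remark 2.** Let a real analytic octahedron equation in $\mathbb R^n$, $n\ge3$, extend and be invariant under infinitesimal conformal transformations. Its complexification satisfies the hypotheses of Theorem 2 on the quadric of dimension $n$. Hence $n=4$, and the equation is one of the two quaternionic multi-ratio equations of Schief and Konopelchenko [4].

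They showed that their generalized Clifford configurations in $\mathbb R^3$ are planar or spherical. Theorem 2 excludes every conformally invariant consistent octahedron equation in $\mathbb R^3$. It also excludes a conformally invariant octonionic version in $\mathbb R^8$, and invariant versions on the Lagrangian Grassmannians of rank at least two and on the two exceptional spaces.
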